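# A Poisson limit on weak-link stochasticity in irradiated vanadium oxide oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ion irradiation turns the regular spiking of metal-insulator transition oscillators into random flickering. Simulations have attributed this to a few weak links in a metallic filament. Here we solve the weak-link oscillator for arbitrary monotone switching rates, any capacitance, and nonlinear current-voltage curves. The solution accounts for the frequency maximum, the growing duty cycle, and the large jitter at high drive. It also shows that the mechanism has a sharp limit: the standard deviation of the period never exceeds its mean, and the variance of the long-time spike count is smaller than its mean. We further prove that the mean OFF time cannot grow with the drive. These results provide parameter-free tests that use an oscilloscope trace in place of nanoscale imaging. Taken at face value, the published $V_2O_3$ frequencies require a duty cycle above 99.6% where about 90% was reported, which excludes a fixed, memoryless filament with equivalent weak links. A filament that chooses between two routes can have arbitrarily large jitter, which suggests how to engineer stochasticity beyond the limit.

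## Introduction

Random switching is a resource for probabilistic bits, random number generators, and artificial neurons. Metal-insulator transition materials supply it in a two-terminal device, which spikes in a Pearson-Anson circuit as a metallic filament repeatedly closes and ruptures. Ghazikhanian et al.[1] found that $Ga^+$ irradiation of $V_2O_3$ changes this spiking in three ways as the drive increases. The duty cycle grows from about 10% to about 90%, the frequency passes through a maximum, and the relative jitter rises above 100%. Their simulations suggested that a few pristine sites act as weak links in a filament made of defects. They left this as a hypothesis whose test would require time-resolved nanoscale imaging. Alspaugh et al.[2] extended the simulations and measurements, and described bursts of spikes separated by long-lived filaments.

Existing theory does not say how much randomness a weak link can produce. Filament formation has been described by an escape rate[3] and by threshold noise.[4] Bersano et al.[5] obtained a nonmonotonic frequency from a deterministic two-threshold model and simulated the noisy dwell times near its edges. Circuits with randomly switching elements have been formulated as Markov processes,[6] and the stationary density of a two-state flow with state-dependent rates is known from storage theory.[7] Kinetic uncertainty relations bound fluctuations from below,[8,9] whereas testing an explanation of large fluctuations requires a bound from above. The idea of detecting hidden pathways from a waiting-time variance comes from single-molecule kinetics,[10] where the rates are constant. In an oscillator, the capacitor makes the rates vary in time and gives every cycle a different starting voltage. This extra randomness could in principle raise the variance, and we know of no earlier upper bound that includes it.

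In this work, we prove that a weak link cannot make the oscillator noisier than a Poisson process, either in a single period or over long times. We also derive a lower bound on the jitter and the dependence of the dwell times on the drive. Together these turn the weak-link hypothesis into statements that can be checked electrically. All results are analytical, and the proofs are given in Methods.

## Results

We first define the oscillator. A dc source $V$ drives the device through a resistor $R$, with a capacitance $C$ in parallel with the device. The filament is either closed (ON) or broken (OFF), and the device voltage $v$ obeys

$$\dot v=a(v)=\frac{(V-v)/R-I_{\rm off}(v)}{C}\ \ \text{(OFF)},\qquad \dot v=-b(v)=\frac{(V-v)/R-I_{\rm on}(v)}{C}\ \ \text{(ON)}.\tag{1}$$

The currents $I_{\rm on}$ and $I_{\rm off}$ are smooth, nondecreasing and zero at $v=0$, with $I_{\rm on}>I_{\rm off}$ for $v>0$. The voltage rises toward the zero $V_H$ of $a$ and falls toward the zero $V_L<V_H$ of $b$.

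The filament closes at a rate $\lambda(v)$ and ruptures at a rate $\mu(v)$. Both rates are smooth and positive. Since Joule heating and electric field favor the metal, we take $\lambda$ nondecreasing and $\mu$ nonincreasing. No functional form is assumed. The model describes one link, or several equivalent links that open one at a time, provided the local temperature follows the voltage without delay.

The stationary oscillations can be described exactly. Let $X$ be a peak voltage, at which the filament closes, and $Y$ an adjacent valley voltage, at which it ruptures. With $A(v)=\int^v\lambda/a$ and $B(v)=\int^v\mu/b$, their joint density is

$$\rho(x,y)=\frac1Z\,A'(x)e^{-A(x)}\,B'(y)e^{B(y)},\qquad V_L<y<x<V_H,\tag{2}$$

where $Z$ normalizes $\rho$. A given charge or discharge passes through $v$ with probability $Q(v)=e^{B(v)-A(v)}/Z$, and the mean dwell times are

$$\bar t_{\rm off}=\int_{V_L}^{V_H}\frac{Q}{a}\,dv,\qquad \bar t_{\rm on}=\int_{V_L}^{V_H}\frac{Q}{b}\,dv.\tag{3}$$

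The period is $T=t_{\rm on}+t_{\rm off}$, the frequency is $f=1/\bar T$, and the duty cycle is $D=f\,\bar t_{\rm on}$. Equation (3) is equivalent to the known stationary density.[7] Our bounds rest on the product form of Eq. (2).

The peaks and valleys have densities $A'Q$ and $B'Q$, so one voltage trace determines both rates over the range it visits. Because $A$ and $B$ are proportional to $C$, multiplying the capacitance by $k$ must replace $Q$ by $Q^k$, up to normalization.

We next consider the dependence on the drive. Write $\lambda_H=\lambda(V_H)$, $\mu_L=\mu(V_L)$ and $\Delta=V_H-V_L$. Let $s$ be the largest value of $|d\ln\lambda/dv|$ and $|d\ln\mu/dv|$ on $[V_L,V_H]$, and let $\ell=1+\ln(1+s\Delta)$.

**Theorem 1.** *As $V$ increases, $\bar t_{\rm on}$ does not decrease and $\bar t_{\rm off}$ does not increase. At every drive,*

$$\frac1{\lambda_H}+\frac1{\mu_L}\le\frac1f\le\frac1{\lambda_H}+\frac1{\mu_L}+2RC\ell.\tag{4}$$

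The duty cycle therefore grows with the drive, turning spikes into inverted spikes. The frequency is limited by $\lambda_H$ at low drive, where closure is rare, and by $\mu_L$ at high drive, where rupture is rare. It peaks between these regimes.

The jitter is measured by $\mathrm{CV}$, the standard deviation of $T$ divided by its mean. Let $W\le\Delta$ be the larger of the two averages of the voltage swing $X-Y$, weighted by $t_{\rm on}$ and by $t_{\rm off}$.

**Theorem 2.** *Adjacent ON and OFF times have nonnegative covariance, and*

$$\mathrm{CV}\ge\frac{\sqrt{D^2+(1-D)^2}}{1+sW},\qquad \mathrm{CV}\ge\frac{f}{\mu_L}.\tag{5}$$

The first inequality links two observations of Ref. 1, the small voltage swing and the large jitter after irradiation. A jitter below 10%, as in the pristine device, requires $sW>6$. If $sW\le1$, the jitter is at least 35%.

Our main result bounds the randomness from above. Let $N(t)$ count the spikes in a time $t$, and let $F=\lim_{t\to\infty}\mathrm{Var}\,N(t)/\langle N(t)\rangle$ be the Fano factor. A Poisson process has $\mathrm{CV}=F=1$.

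**Theorem 3 (Poisson limit).** *For all admissible rates, current-voltage curves and circuit parameters, the stationary distributions of $t_{\rm on}$ and $t_{\rm off}$ have log-concave survival functions. The median of each is at least $\ln2$ times its mean. Every convex function of $T$ has an average no larger than for an exponential time with the same mean. Moreover,*

$$\mathrm{CV}\le1,\qquad F<1.\tag{6}$$

Neither constant can be lowered. Voltage-independent rates give $F=\mathrm{CV}^2=D^2+(1-D)^2$, which tends to 1 as $D\to1$.

The limit on CV is also approached at high drive. With $\eta=\mu_L(1/\lambda_H+2RC\ell)$, Eqs. (4)–(6) and $\bar t_{\rm on}\ge1/\mu_L$ give

$$\frac1{1+\eta}\le\frac f{\mu_L}\le\min(D,\mathrm{CV})\le1.\tag{7}$$

Once rupture is slow compared with closure and with the circuit, $\eta$ is small. The frequency then collapses to $\mu_L$ while the duty cycle and the jitter both approach 100%. All three experimental trends thus follow from one mechanism, but that mechanism cannot carry the jitter past 100%.

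A version of the limit survives for any number of unequal links in series. Such a filament still has one conducting configuration, whose rupture rate $\mu(v)$ is the sum of the rates of its links. Let $u(x)=\int^x dv/b$ be the discharge time from $x$ to a reference voltage.

**Theorem 4.** *Suppose the ON state is as above, while the OFF dynamics is arbitrary and may involve several open links or thermal memory. For each starting voltage $X>V_L$, the ON time has a log-concave survival function, and over all cycles*

$$\mathrm{Var}\,t_{\rm on}\le\bar t_{\rm on}^{\,2}+2\,\mathrm{Var}\,u(X).\tag{8}$$

Every term in Eq. (8) can be read from a voltage trace. If the peak voltage is reproducible, adding links in series cannot produce super-Poissonian lifetimes.

We now compare these predictions with published values. Without an external capacitor, Ref. 1 reports 1.2 MHz near 5.5 V, 4.1 kHz near 8.5 V, and a duty cycle of about 90% at 8.57 V. We read the frequencies as cycles per unit time. The first value gives $\bar t_{\rm off}<0.84\ \mu$s, and by Theorem 1 this bound persists at higher drive. From 8.5 V upward the model therefore requires

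$$1-D\le\frac{4.1\ \text{kHz}}{1.2\ \text{MHz}}\approx0.0034.\tag{9}$$

The reported OFF fraction is about 29 times larger.

The duty cycle might instead have been averaged cycle by cycle, as $D_c=\langle t_{\rm on}/T\rangle$. For this quantity we prove

$$1-D_c\le(1+e^{-1})\,\varepsilon\ln(1+1/\varepsilon),\qquad \varepsilon=\bar t_{\rm off}/\bar t_{\rm on}.\tag{10}$$

With $\varepsilon\le0.0035$, this gives $D_c>97\%$. Under either definition, no choice of monotone rates, capacitance or current-voltage curves reproduces the three quoted numbers.

Two other observations point the same way. The jitter above 100% in Ref. 1 violates Eq. (6) if it refers to periods and exceeds the sampling error. The bursts in Ref. 2 violate Theorem 3 if the long gaps raise the mean lifetime above $1/\ln2\approx1.44$ times the median.

A second conducting configuration removes the limit. Suppose that at each closure, independently of the past, the filament takes with probability $P$ a protected route whose rupture rate is $\mu(v)/K$. For any capacitance,

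$$\mathrm{CV}^2\to\frac2P-1\qquad\text{as }K\to\infty,\tag{11}$$

so a rare, long-lived route gives arbitrarily large jitter.

Two routes can also reconcile the quoted high-drive values if the duty cycle is $D_c$. Take negligible $RC$, a mean OFF time of 0.5 μs, and mean lifetimes of 11 μs (95% of cycles) and 4.66 ms (5% of cycles). Then $f\approx4.1$ kHz and $D_c\approx90\%$. This example shows consistency and is not a fit.

## Discussion

The theorems separate two claims that the simulations combine. A fixed filament with weak links is enough to produce a frequency maximum, inverted spikes and nearly exponential lifetimes. Lifetimes that violate Eq. (8) require an additional variable in the conducting state. It could be the route or width of the filament, or a slowly relaxing temperature. The resistor networks of Refs. 1 and 2 contain all of these, so our bounds do not contradict those simulations. They constrain the explanation that can be given for them.

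The comparison with experiment is less certain than the theorems. It uses rounded values from the text of Ref. 1, and we have not analyzed the raw traces. Limited bandwidth, drift, or a different way of averaging the frequency could affect the discrepancy in Eq. (9). The text of Ref. 1 assigns the jitter to the period, while its figure caption assigns it to the frequency, which Eq. (6) does not bound. Equations (9) and (10) also assume equivalent links. Evaluating Eq. (8) on existing traces would test the case of unequal links.

Electrical tests can refute a weak-link model, but they cannot locate the links or count equivalent ones. Our analysis also does not address the reduction in switching power after irradiation.

## Conclusion

We solved the Pearson-Anson oscillator with a stochastic weak link and proved that its period jitter and Fano factor cannot exceed the Poisson values. The solution explains the qualitative changes caused by irradiation and gives tests of the weak-link hypothesis that need no imaging. The published $V_2O_3$ values, read literally, fail one of these tests. For devices intended to burst, the results favor irradiation patterns that offer the filament routes of very different stability over patterns that add weak links in series.

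## Methods

*Stationary law.* The speed $a$ is decreasing and $b$ is increasing. On $(V_L,V_H)$, which the voltage never leaves, $a\ge(V_H-v)/RC$ and $b\ge(v-V_L)/RC$. Both speeds vanish linearly, so $A\to+\infty$ at $V_H$ and $B\to-\infty$ at $V_L$, in both cases logarithmically. Each is finite at the other end.

Starting from a valley $y$, the next peak exceeds $x$ with probability $e^{A(y)-A(x)}$. Starting from a peak $x$, the next valley lies below $y$ with probability $e^{B(y)-B(x)}$. These are the two conditional laws of Eq. (2), which is therefore stationary for adjacent pairs in either order. It is unique because the peak-to-peak transition density is positive everywhere.

Integrating Eq. (2) gives $\Pr(Y<v<X)=Q(v)$ and the marginals $A'Q$ and $B'Q$. With $u=\int dv/b$ and $w=\int dv/a$, the dwell times are $t_{\rm on}=u(X)-u(Y)$ and $t_{\rm off}=w(X)-w(Y)$, which gives Eq. (3). Normalization of the marginals gives

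$$\frac1{\bar t_{\rm off}}=\frac{\int\lambda\,Q/a}{\int Q/a},\qquad\frac1{\bar t_{\rm on}}=\frac{\int\mu\,Q/b}{\int Q/b}.\tag{12}$$

We will also use

$$\frac{dA}{du}=\frac{\lambda b}{a},\quad\frac{dA}{dw}=\lambda,\qquad\frac{dB}{du}=\mu,\quad\frac{dB}{dw}=\frac{\mu a}{b}.\tag{13}$$

Thus $A$ is convex and $B$ is concave as a function of either $u$ or $w$.

*Proof of Theorem 1.* Raising $V$ increases $a$ to $a^*$ and decreases $b$ to $b^*$. We make these changes one after the other. The first multiplies $Q$ by a constant times $e^{A-A^*}$, and the second by a constant times $e^{B^*-B}$. Both factors are nondecreasing in $v$. Such a reweighting raises the mean of any nondecreasing function. The accompanying upward shifts of the ends of the support act in the same direction.

Under the first change, the weight $Q/b$ shifts upward, so $\bar t_{\rm on}$ increases by Eq. (12). The valley density $B'Q$ also shifts upward. The mean OFF time from a given valley decreases with the valley voltage and with faster charging, because both raise $\lambda(v(t))$ at all times. Hence $\bar t_{\rm off}$ decreases.

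Under the second change, the weight $Q/a$ shifts upward, so $\bar t_{\rm off}$ decreases by Eq. (12). The peak density $A'Q$ also shifts upward. The mean ON time from a given peak increases with the peak voltage and with slower discharge. Hence $\bar t_{\rm on}$ increases.

For Eq. (4), let $\Lambda=\int_0^{t_{\rm on}}\mu(v(t))\,dt$. This is a unit exponential variable independent of the starting voltage. Since $v(t)-V_L\le\Delta e^{-t/RC}$,

$$\mu_L\ge\mu(v(t))\ge\mu_L\left[1-\min\left(1,s\Delta e^{-t/RC}\right)\right].$$

The minimum has time integral at most $RC\ell$. Therefore

$$\Lambda/\mu_L\le t_{\rm on}\le\Lambda/\mu_L+RC\ell.\tag{14}$$

The same argument applies to $t_{\rm off}$ with $\lambda_H$ in place of $\mu_L$. Averaging and adding gives Eq. (4).

*Proof of Theorem 2.* Given a valley $y$, the preceding and following peaks are independent, and each exceeds $x$ with probability $e^{A(y)-A(x)}$. By the convexity of $A$ in $u$ and in $w$, the conditional survival probabilities of both adjacent dwell times decrease with $y$. Two monotone functions of one variable that vary in the same direction have nonnegative covariance. Hence

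$$\mathrm{Cov}\big(g_1(t_{\rm on}),g_2(t_{\rm off})\big)\ge0\tag{15}$$

for nondecreasing $g_1,g_2$. Dwell times that share a peak satisfy the same inequality by the concavity of $B$.

At fixed $X$, the time $t_{\rm on}$ is a function of $\Lambda$ with derivative $1/\mu(Y)$. Integration by parts against $e^{-\Lambda}$ gives $\mathrm{Cov}(t_{\rm on},\Lambda)=\langle\Lambda/\mu(Y)\rangle$. Since $\mathrm{Var}\,\Lambda=1$, the Cauchy-Schwarz inequality bounds the standard deviation of $t_{\rm on}$:

$$\sigma_{\rm on}\ge\langle\Lambda/\mu(Y)\rangle\ge1/\mu_L.$$

The discharge curve is convex, so $v(t)-Y\le(X-Y)(1-t/t_{\rm on})$. With $z=s(X-Y)$,

$$\frac{\Lambda}{\mu(Y)}\ge\int_0^{t_{\rm on}}e^{-z(1-t/t_{\rm on})}dt=t_{\rm on}\frac{1-e^{-z}}{z}\ge\frac{t_{\rm on}}{1+z}.$$

Jensen's inequality with weight $t_{\rm on}$ gives $\sigma_{\rm on}\ge\bar t_{\rm on}/(1+sW)$. The concave charging curve gives $\sigma_{\rm off}\ge\bar t_{\rm off}/(1+sW)$ in the same way. By Eq. (15), $\mathrm{Var}\,T\ge\sigma_{\rm on}^2+\sigma_{\rm off}^2$, and Eq. (5) follows.

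*Proof of Theorem 3: dwell times and period.* We use one cited theorem: a sum of independent nonnegative variables with log-concave survival functions has a log-concave survival function.[11] It extends to real-valued variables by conditioning each to exceed a cutoff, shifting, and sending the cutoff to $-\infty$.

Take independent variables on $(V_L,V_H)$ with

$$\Pr(\tilde X>x)=e^{A(V_L)-A(x)},\qquad\Pr(\tilde Y<y)=e^{B(y)-B(V_H)}.$$

Equation (2) is their joint law conditioned on $\tilde X>\tilde Y$. By Eq. (13), $u(\tilde X)$ and $-u(\tilde Y)$ have log-concave survival functions, and hence so does their sum. The time $t_{\rm on}$ is this sum conditioned to be positive, which only rescales the survival function for $t\ge0$. Replacing $u$ by $w$ proves the statement for $t_{\rm off}$.

The standard consequences follow directly. Write the survival function of either dwell time as $e^{-h(t)}$, with $h$ convex and $h(0)=0$. Jensen's inequality gives $h(\bar t)\le\langle h\rangle=1$. Thus $h(t)\le t/\bar t$ for $t\le\bar t$, which is the median bound.

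Convexity also implies that $e^{-h(t)}-e^{-t/\bar t}$ changes sign at most once, from positive to negative. Its integral is zero. Integrating it against the derivative of a convex function $g$ shows that $\langle g\rangle$ is at most its value for the exponential law of mean $\bar t$.

Finally, $t_{\rm on}/D$ and $t_{\rm off}/(1-D)$ both have mean $\bar T$, and

$$g(T)\le D\,g\!\left(\frac{t_{\rm on}}D\right)+(1-D)\,g\!\left(\frac{t_{\rm off}}{1-D}\right).$$

The exponential bound therefore holds for $T$, whatever the correlation between the dwell times. Taking $g(t)=t^2$ gives $\mathrm{CV}\le1$.

*Proof of Theorem 3: Fano factor.* Let $q(v)$ be the fraction of time spent below $v$, so that $dq/dv=fQ(1/a+1/b)$. Let $G_X$ and $G_Y$ be the distribution functions of the peaks and valleys. Then

$$\frac{dG_X}{dq}=\frac{\lambda b}{f(a+b)},\qquad\frac{dG_Y}{dq}=\frac{\mu a}{f(a+b)}.$$

The first is strictly increasing and the second is strictly decreasing. Hence $p=q-G_X$ and $r=G_Y-q$ are concave functions of $q$, positive on $(0,1)$ and zero at both ends. They satisfy $p\le q$, $r\le1-q$ and $p+r=Q$.

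Set $\delta=r/(p+r)\in(0,1)$. Differentiating $Q\delta=G_Y-q$ gives

$$\frac{d\delta}{dv}=\frac{\lambda\delta-f}{a}+\frac{\mu(1-\delta)-f}{b}.\tag{16}$$

We now use the Poisson-equation method, which was applied to related two-state processes in Ref. 12. Define $\psi_{\rm off}$ by $a\,d\psi_{\rm off}/dv=f-\lambda\delta$, and set $\psi_{\rm on}=\psi_{\rm off}+\delta-1$. By Eq. (16), $b\,d\psi_{\rm on}/dv=\mu(1-\delta)-f$. Evaluating $\psi$ along the trajectory, put

$$M(t)=N(t)-ft+\psi(t)-\psi(0).$$

In the OFF state, $M$ drifts at rate $-\lambda\delta$ and jumps by $\delta$ at closure. In the ON state, it drifts at rate $-\mu(1-\delta)$ and jumps by $1-\delta$ at rupture. It is therefore a martingale, with stationary variance

$$ft\left[\langle\delta(X)^2\rangle+\langle(1-\delta(Y))^2\rangle\right].$$

The function $\psi$ diverges at most logarithmically at $V_H$, where the stationary density is bounded by an integrable power. Thus $\psi$ has finite variance and does not contribute as $t\to\infty$. With primes now denoting $d/dq$,

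$$F=\int_0^1\left[\delta^2(1-p')+(1-\delta)^2(1+r')\right]dq.\tag{17}$$

The function $H=pr/(p+r)$ vanishes at both ends and satisfies

$$H=\delta^2p+(1-\delta)^2r,\qquad H'=\delta^2p'+(1-\delta)^2r'.$$

Adding $\int_0^1[(1-2q)H]'\,dq=0$ to Eq. (17) gives

$$F=\int_0^1\Big\{1-2\delta(1-\delta)+2(1-\delta)^2\big[(1-q)r'-r\big]-2\delta^2\big[qp'+p\big]\Big\}\,dq.$$

Concavity gives $r'\le r/q$ and $p'\ge-p/(1-q)$. Using also $(1-\delta)r=\delta p$, we obtain

$$F\le1-2\int_0^1\delta(1-\delta)\left[1-(1-2q)\left(\frac pq-\frac r{1-q}\right)\right]dq.$$

Both $p/q$ and $r/(1-q)$ lie in $[0,1]$. The square bracket is therefore at least $1-|1-2q|$, which is positive on $(0,1)$. Hence $F<1$.

*Proof of Theorem 4.* Given $X=x$, the rupture rate increases along the discharge. The survival function is therefore log-concave, and the conditional variance is at most $m(x)^2$, where $m(x)$ is the conditional mean.

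For $x>x'$, a discharge from $x$ has the smaller rupture rate at all times. If it survives, it reaches $x'$ after a time $u(x)-u(x')$. Thus $0\le m(x)-m(x')\le u(x)-u(x')$, which implies $\mathrm{Var}\,m(X)\le\mathrm{Var}\,u(X)$. The law of total variance gives

$$\mathrm{Var}\,t_{\rm on}\le\langle m^2\rangle+\mathrm{Var}\,m=\bar t_{\rm on}^{\,2}+2\,\mathrm{Var}\,m,$$

and Eq. (8) follows.

*Proof of Eq. (10).* Considering $t_{\rm off}\ge\bar t_{\rm off}$ and $t_{\rm off}<\bar t_{\rm off}$ separately shows that

$$\frac{t_{\rm off}}{t_{\rm on}+t_{\rm off}}\le\frac{\max(t_{\rm off},\bar t_{\rm off})}{t_{\rm on}+\bar t_{\rm off}}.$$

By Eq. (15), the mean of the right side is at most $\langle\max(t_{\rm off},\bar t_{\rm off})\rangle\,\langle(t_{\rm on}+\bar t_{\rm off})^{-1}\rangle$. Both functions are convex, so each average is bounded by its exponential value. The first is at most $(1+e^{-1})\bar t_{\rm off}$. The second is at most

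$$\frac1{\bar t_{\rm on}}\int_0^\infty\frac{e^{-z}}{z+\varepsilon}\,dz\le\frac1{\bar t_{\rm on}}\int_0^\infty\frac{dz}{(1+z)(z+\varepsilon)}\cdot c(\varepsilon),$$

where $c(\varepsilon)$ is the ratio of the two integrals. The standard exponential-integral bound[13] $\int_0^\infty e^{-z}(z+\varepsilon)^{-1}dz<\ln(1+1/\varepsilon)$ then gives Eq. (10).

*Two routes.* On the protected route, Eq. (14) holds with $\mu_L/K$ in place of $\mu_L$. All other dwell times have second moments bounded independently of $K$. Thus $\mu_LT/K$ converges in mean square to a variable that is a unit exponential with probability $P$ and zero otherwise. Its first two moments are $P$ and $2P$, which gives Eq. (11).

In the numerical example the dwell times are independent exponentials. A route with OFF-to-ON ratio of means $\varepsilon$ has mean OFF fraction $\varepsilon[\ln(1/\varepsilon)-1+\varepsilon]/(1-\varepsilon)^2$. This equals 0.107 for the ordinary route and is below 0.001 for the protected one. The mean period is $0.5+0.95\times11+0.05\times4660\approx244\ \mu$s.
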